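\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\M}{\mathcal M}
\newcommand{\En}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}
\newtheorem*{thc}{Theorem C}
\newtheorem*{thd}{Theorem D}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Krein's theorem in Denjoy domains]
{Krein's theorem in Denjoy domains and the Bernstein problem:
a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
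Every Krein class function with zeros on a regular closed set
$E\subset\R$ is of bounded type in $\C\setminus E$ if and only if $E$
lies in a Widom set with a comparable Martin function. The same
condition governs harmonic majorization in the Bernstein approximation
problem on $E$. We also prove a conjecture of Borichev and Sodin on
intervals of non-quasianalytically decaying lengths.
\end{abstract}
\maketitle

\section{Krein functions in the complement of a closed set.}

The \emph{Cartwright class} consists of the entire functions $f$ of
exponential type with $\int\log^+|f(x)|(1+x^2)^{-1}dx<\infty$. The
\emph{Krein class} consists of the entire functions $f$ with simple
real zeros $\lambda$ such that
$$
\frac1{f(z)}=\sum_\lambda\frac1{f'(\lambda)(z-\lambda)},\qquad
\sum_\lambda\frac1{|f'(\lambda)|}<\infty .
$$
An analytic function $f$ is \emph{of bounded type} in a domain if
$\log^+|f|$ has a harmonic majorant there.

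\begin{tha}[Krein \cite{Kr}]
The Cartwright class consists exactly of the entire functions of
bounded type in both half-planes $\pm\im z>0$. It contains the Krein
class.
\end{tha}

Throughout, $E\ne\R$ is an unbounded closed subset of $\R$, each point
of which is regular for the Dirichlet problem in
$\Omega=\C\setminus E$. Nothing is assumed about the point at infinity.
Let $\M_E$ be the symmetric Martin function: it is positive and
harmonic in $\Omega$, vanishes on $E$, and $\M_E(\bar z)=\M_E(z)$. It is
unique up to a factor \cite{Be}. As $y\uparrow\infty$, $\M_E(iy)$
increases to infinity and $\M_E(iy)/y$ decreases. If the last ratio has
a positive limit, $E$ is an \emph{Akhiezer--Levin set}.

\begin{thb}[Borichev--Sodin {\cite[\S1]{BS}}]
{\rm(i)} If $E$ is an Akhiezer--Levin set, all Cartwright functions are
of bounded type in $\Omega$. If one Cartwright function of positive type
is of bounded type in $\Omega$, then $E$ is an Akhiezer--Levin set.

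{\rm(ii)} Let $E$ be a union of disjoint closed intervals $I_m$ tending
to infinity, with
\begin{equation}\label{poly}
|I_m|\ge c\,\dist(0,I_m)^{-N}\quad\text{for some }c>0,\ N<\infty .
\end{equation}
Then all Krein functions with zeros in $E$ are of bounded type in
$\Omega$.
\end{thb}

We determine all the sets for which the conclusion of (ii) is true. The
components of $\R\setminus E$ are called \emph{gaps}. Let $G$ be the
Green function of $\Omega$, and let $x_0\in\R\setminus E$. Then $E$ is a
\emph{Widom set} if $\sum_\gamma\sup_\gamma G(\cdot,x_0)<\infty$, the sum
being over the gaps $\gamma\not\ni x_0$. This does not depend on $x_0$.
Our condition is:
\begin{itemize}
\item[(W)] \emph{$E$ is contained in a Widom set $E^*$ such that
$\M_{E^*}(iy)=O(\M_E(iy))$ as $y\to\infty$.}
\end{itemize}

\begin{thm}\label{main}
All Krein functions with zeros in $E$ are of bounded type in
$\C\setminus E$ if and only if $E$ satisfies {\rm(W)}.
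\end{thm}

Two extreme cases of the sufficiency were known. If $E^*$ has only one
gap, and this gap is bounded, (W) is the Akhiezer--Levin condition. The
case $E^*=E$ is essentially Theorem~D of Sodin and Yuditskii \cite{SY1}
on Herglotz functions in Widom domains. The growth of entire functions
of bounded type in $\Omega$ was studied by Volberg and Yuditskii
\cite{VY}. The closest relatives of the necessity concern compact sets,
where bounds for Chebyshev polynomials force the Widom condition; see
\cite{CSYZ} and, for all regular compact subsets of $\R$, Alpan and
Zinchenko \cite{AZ}. We do not use those results.

In this section we derive Theorem~\ref{main} from three statements
whose proofs are postponed, and then settle a conjecture from \cite{BS}
(Theorem~\ref{conj}). In Section~2 we show that (W) is also the exact
condition for the approximation theorem of \cite{BS}.

\smallskip
After an affine change of variable, $E\cap[-2,2]=\varnothing$. Let
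$\omega_z$ be harmonic measure in $\Omega$. Put $\omega=\omega_0$,
$G(z)=G(z,0)$, $\M=\M_E$ with $\M(0)=1$, and $\mu=\Delta\M/2\pi$; the
functions $G$ and $\M$ are extended by zero to $E$. For a measure
$\sigma$ we write $\sigma(x,s)=\sigma([x-s,x+s])$. The map
$x\mapsto1/(x-z)$ turns $\omega_z$ into an equilibrium measure. Hence
$\int\log|x|\,d\omega<\infty$ and
\begin{equation}\label{jensen}
\int\log|x-w|\,d\omega_z(x)=\log|z-w|+G(w,z)-G(\infty,z),
\end{equation}
where $G(\infty,z)=\limsup_{w\to\infty}G(w,z)$. This quantity vanishes
exactly when $\infty$ is a regular point.

We use two standard facts. A non-negative lower semicontinuous function
on $\C$ with a superharmonic majorant in $\Omega$ is
$\omega$-integrable. An analytic function omitting a set of positive
capacity is of bounded type; consequently polynomials are of bounded
type in $\Omega$.

The next two statements are proved in Section~3.

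\begin{lem}\label{est}
Let $u\ge0$ be subharmonic in $\C$.

{\rm(a)} If $u$ has a harmonic majorant in $\Omega$, then
$u(z)\le C\M(i|z|)$.

{\rm(b)} If $u=0$ on $E$, then
$u(z)\le C\M(z)\M(ir)^{-1}\max_{|\zeta|=3r}u(\zeta)$ for $|z|<r$.

{\rm(c)} $\omega(\{|x|\ge r\})\le C/\M(ir)$, and
$d\omega\asymp q(|x|)\,d\mu$, where $q(r)=G(ir)/\M(ir)$.

{\rm(d)} On an interval $I=[a,b]\subset E$ with $|I|\le1$ we have
$d\omega\le C\omega(I)\,dx/\sqrt{(x-a)(b-x)}$.
\end{lem}

\begin{pro}\label{transfer}
Let $E\subset E^*$ and $\M_{E^*}(iy)=O(\M_E(iy))$. If a continuous
subharmonic function $u\ge0$ on $\C$ has a harmonic majorant in
$\C\setminus E^*$, then it has one in $\C\setminus E$.
\end{pro}

The hardest step is the following one, proved in Section~4.

\begin{pro}\label{entropy}
If all Krein functions with zeros in $E$ are of bounded type in
$\Omega$, then
\begin{equation}\label{ent}
\int\En\,d\omega<\infty,\qquad\text{where }\
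\En(x)=\int_0^1\min(1,\mu(x,s))\,\frac{ds}s .
\end{equation}
\end{pro}

For a locally finite set $\Lambda\subset\R\setminus[-2,2]$, put
$$
d_\Lambda(z)=\log^+\frac1{\dist(z,\Lambda)},\qquad
S(\Lambda)=\int d_\Lambda\,d\omega .
$$

\begin{lem}\label{S}
{\rm(a)} If $\Lambda\subset E$ and $S(\Lambda)<\infty$, then $d_\Lambda$
has a harmonic majorant in $\Omega$.

{\rm(b)} If $S(\Lambda)<\infty$ and $\sum_\Lambda G(\lambda)<\infty$,
then $\sum_J\sup_JG<\infty$, the sum being over the components
$J\not\ni0$ of $\R\setminus\Lambda$.

{\rm(c)} If $E$ is a Widom set, $\Lambda\subset E$ and
$\sum_\Lambda\lambda^{-2}<\infty$, then $S(\Lambda)<\infty$.
\end{lem}

\begin{proof}
(a) For $\lambda\in E$, formula \eqref{jensen} gives
$$
\log\Bigl|\frac{z-w}{z-\lambda}\Bigr|\le
\int\log\Bigl|\frac{x-w}{x-\lambda}\Bigr|\,d\omega_z(x).
$$
Average over the circle $|w-\lambda|=1$ and take the supremum over
$\lambda\in\Lambda$. We get $d_\Lambda(z)\le\int d_\Lambda\,d\omega_z$.

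(b) Take finitely many bounded components $J\subset(0,\infty)$, with
left ends $\lambda_J$, and points $\xi_J\in J$. By interlacing,
$$
R(z)=\prod_J\frac{z-\xi_J}{z-\lambda_J}
=1+\sum_J\frac{c_J}{\lambda_J-z},\qquad c_J>0 .
$$
Hence $|R(x)|\le R(0)(1+|x|/\dist(x,\Lambda))$, and by \eqref{jensen},
$$
\sum_J\bigl(G(\xi_J)-G(\lambda_J)\bigr)
=\int\log\frac{|R|}{R(0)}\,d\omega
\le S(\Lambda)+\int\log(1+|x|)\,d\omega .
$$
The negative half-line is treated in the same way.

(c) Let $b=\sum_\Lambda\lambda^{-2}$. For finite $X\subset\Lambda$ put
$\Phi_X(z)=\sum_X\lambda^{-2}/(\lambda-z)$. If $b+1\le a\le b+2$, the
zeros of $\Phi_X-a$ are real, lie outside $[-1,1]$, and each gap
contains at most one of them. By \eqref{jensen} and the Widom condition,
$\int\log|\Phi_X-a|\,d\omega\le C$. Integrating in $a$, we obtain
$\int\log^+|\Phi_X|\,d\omega\le C$, uniformly in $X$.

Now let $X$ be a uniformly random subset of a finite set
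$\Lambda'\subset\Lambda$, and let $\dist(x,\Lambda')<1$. Adding or
deleting the point nearest to $x$ shows that, with probability at least
$1/2$,
$$
2|\Phi_X(x)|\ge(1+|x|)^{-2}/\dist(x,\Lambda').
$$
Thus $S(\Lambda')\le C$, and we let $\Lambda'$ increase to $\Lambda$.
\end{proof}

For $m>1$, let $\K_m$ be the set of non-constant polynomials $g$ with
simple zeros in $E$ such that $g(0)=1$ and
$\sum_\lambda|\lambda g'(\lambda)|^{-1}\le m$. They satisfy
\begin{equation}\label{Km}
\frac1{g(z)}=c_\infty+\sum_\lambda\frac{c_\lambda}{1-z/\lambda},\quad
c_\lambda=\frac{-1}{\lambda g'(\lambda)},\quad
|c_\infty|+\sum_\lambda|c_\lambda|\le m,
\end{equation}
with $c_\infty=0$. Comparing the coefficients of $z^2$ gives
$(\sum\lambda^{-1})^2+\sum\lambda^{-2}\le m$, so $\K_m$ is a normal
family. By weak compactness of measures on $E\cup\{\infty\}$, every
limit of $\K_m$ has simple zeros in $E$ and satisfies \eqref{Km}. We
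select such a limit by Chebyshev alternation, as Sodin and Yuditskii did
in their proof of de~Branges' theorem \cite{SY2}.

\begin{lem}\label{cheb}
For every $m>1$ there is a limit $g$ of $\K_m$, with zero set $\Lambda$,
such that each of the following assumptions implies {\rm(W)}:

{\rm(i)} $S(\Lambda)<\infty$;

{\rm(ii)} $g$ is of bounded type in $\Omega$, and \eqref{ent} holds.
\end{lem}

\begin{proof}
For $L\ge3$ put $V(x)=\max(1,|x|/L)^n$. Let $m_n(L)$ be the maximum of
$P(0)$ over real polynomials of degree less than $n$ with $|P|\le V$ on
$E$. It is continuous and non-increasing in $L$, and tends to $1$ as
$L\to\infty$ because $E$ is unbounded. The polynomials
$((L^2-x^2)/(L^2-4))^{\lfloor n/4\rfloor}$ show that $m_n(L)\to\infty$ as
$n\to\infty$. So for large $n$ we can choose $L=L_n\to\infty$ with
$m_n(L_n)=m$. Let $P_n$ be an extremal polynomial.

By the theorems of Hahn--Banach and Carath\'eodory, evaluation at $0$ is
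represented on our space as $\sum c_\lambda P(\lambda)$, with at most $n$
nodes $\lambda\in E$ and $\sum|c_\lambda|V(\lambda)=m$. There are exactly
$n$ nodes, for otherwise the formula would fail for
$g_n=\prod(1-z/\lambda)$. Lagrange interpolation gives
$c_\lambda=-1/(\lambda g_n'(\lambda))$. Hence $g_n\in\K_m$ and
$$
\frac{P_n(z)}{g_n(z)}=\sum_\lambda\frac{a_\lambda}{1-z/\lambda},\qquad
a_\lambda=|c_\lambda|V(\lambda),\qquad\sum_\lambda a_\lambda=m .
$$
In particular $zP_n/g_n$ maps the upper half-plane into itself, and
$P_n$ has only real zeros. Along a subsequence, $g_n\to g$ and
$P_n\to P$ locally uniformly, where
\begin{equation}\label{P}
P(0)=m,\qquad|P|\le1\text{ on }E,\qquad
|P(z)|\le m|g(z)|\Bigl(1+\frac{|z|}{|\im z|}\Bigr).
\end{equation}

Put $E^*=\{x\in\R:|P(x)|\le1\}\supset E$, and let $\Lambda_P$ be the zero
set of $P$. The function $\log|P|$ is concave on each component of
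$\R\setminus\Lambda_P$. Therefore $E^*$ is a locally finite union of
non-degenerate intervals, and each such component contains at most one
gap of $E^*$. The function $xP/g$ is strictly increasing on each
component of $\R\setminus\Lambda$. So each of these contains at most one
zero of $P$ and at most two gaps of $E^*$, and the one containing the
origin is free of zeros of $P$.

Under either assumption $g$ is of bounded type; in case (i) this follows
from \eqref{Km} and Lemma~\ref{S}(a). By \eqref{P}, Lemma~\ref{est}(a)
and the sub-mean inequality on discs of radius $|z|$,
$$
\log^+|P(z)|\le C\M(i|z|).
$$
Lemma~\ref{est}(b) for $E$ now gives $\log^+|P|\le B\M$ with some
$B\ge1$. The same lemma for $E^*$, at $z=0$, gives
$\M_{E^*}(ir)\le C\M(ir)$.

It remains to see that $E^*$ is a Widom set. Its Green function is at
most $G$. In case (i), apply Lemma~\ref{S}(b) to $\Lambda$. In case (ii)
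we apply it to $\Lambda_P$. The function $B\M-\log|P|$ is non-negative
and superharmonic in $\Omega$, so $\sum_{\Lambda_P}G<\infty$ and
$\log|P|\in L^1(\omega)$. For $x\in E$, let $r$ be the largest number in
$(0,1]$ with $\mu(x,r)\le1$. Jensen's formula for $P$ and for $\M$ yields
$$
\log^+\frac r{\dist(x,\Lambda_P)}\le
B\int_0^r\mu(x,s)\,\frac{ds}s-\log|P(x)| .
$$
Hence $d_{\Lambda_P}\le B\En-\log|P|$ on $E$, and $S(\Lambda_P)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (W), and let $f$ be a Krein function with zero set
$\Lambda\subset E$. We may suppose $E^*\cap[-2,2]=\varnothing$. By
Theorem~A, $\sum\lambda^{-2}<\infty$. By Lemma~\ref{S}(c),(a) for $E^*$,
the function $d_\Lambda$ has a harmonic majorant in $\C\setminus E^*$.
Since $\log^+|1/f|\le d_\Lambda+C$, the same is true of $\log^+|f|$, and
therefore of the continuous subharmonic function
\begin{equation}\label{u}
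u_f(z)=\log^+\sup_{\lambda\in\Lambda}\Bigl|\frac{f(z)}{z-\lambda}\Bigr| .
\end{equation}
By Proposition~\ref{transfer}, $u_f$ has a harmonic majorant in $\Omega$.
So $f$ is of bounded type there. We note for later use that
$S(\Lambda)<\infty$, because $d_\Lambda\le u_f+\log^+|1/f|$.

Conversely, let all Krein functions with zeros in $E$ be of bounded
type. Take $g$ from Lemma~\ref{cheb} and $a\in E$ with $g(a)\ne0$. By
\eqref{Km}, $(z-a)g(z)$ is in the Krein class, so $g$ is of bounded
type. Proposition~\ref{entropy} and Lemma~\ref{cheb}(ii) give (W).
\end{proof}

\begin{cor}
Let $E$ be a union of disjoint compact intervals $I_m$ tending to
infinity. The condition
$$
\sum_m\omega(I_m)\log^+\frac1{|I_m|}<\infty
$$
implies {\rm(W)}. If $\inf_m\mu(I_m)>0$, it is equivalent to {\rm(W)}.
\end{cor}

\begin{proof}
Let $\Lambda$ be the set of endpoints. By Lemma~\ref{est}(d),
$\int_{I_m}d_\Lambda\,d\omega\le C\omega(I_m)(1+\log^+|I_m|^{-1})$, and
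Lemma~\ref{S}(b) shows that $E$ is a Widom set. For the converse, use
Theorem~\ref{main}, Proposition~\ref{entropy} and the bound
$\En\ge\min(1,\mu(I_m))\log^+|I_m|^{-1}$ on $I_m$.
\end{proof}

Since $\log|x|\in L^1(\omega)$, this contains Theorem~B(ii).

We turn to the conjecture in \cite[\S1]{BS} on intervals of
``non-quasianalytically decaying lengths''. The arXiv text prints the
radii of the intervals as $1/\varphi(\lambda)$. Read literally, the
statement fails for $\varphi=1+|x|$, by Theorem~B(ii). The words just
quoted point to the radii $e^{-\varphi(\lambda)}$, and in this form the
conjecture is true.

\begin{thm}\label{conj}
Let $f$ be a Krein function of positive exponential type, let
$\varphi\ge0$ be a Lipschitz function on $\R$, and let
$$
E=\bigcup_{f(\lambda)=0}
\bigl[\lambda-e^{-\varphi(\lambda)},\lambda+e^{-\varphi(\lambda)}\bigr]
\ne\R .
$$
The following are equivalent: {\rm(1)} $f$ is of bounded type in
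$\C\setminus E$; {\rm(2)} $E$ is an Akhiezer--Levin set; {\rm(3)} $E$
satisfies {\rm(W)}; {\rm(4)} $\int\varphi(x)(1+x^2)^{-1}dx<\infty$.
\end{thm}

We need the Beurling--Malliavin theorem \cite{BM}. Let $\psi\ge0$ be
Lipschitz with $\int\psi\,(1+x^2)^{-1}dx<\infty$, or let $\psi=\log^+|F|$
with $F$ in the Cartwright class. Then there are non-zero entire
functions $h$ of arbitrarily small type with $|h|\le e^{-\psi}$ on $\R$.

We also need a familiar consequence of Theorem~A:
\begin{itemize}
\item[(F)] \emph{Let $\Psi$ be meromorphic in $\C$ and of bounded type in
both half-planes. If its poles are real and simple, its residues are
absolutely summable, and $\Psi(iy)\to0$ as $|y|\to\infty$, then $\Psi$ is
the sum of its principal parts.}
\end{itemize}
Indeed, the difference is a Cartwright function tending to zero along
the imaginary axis. So it has zero type and vanishes identically.

\begin{proof}[Proof of Theorem~\ref{conj}]
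The implications (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(1)
follow from Theorems~B(i) and \ref{main}.

(4)$\Rightarrow$(2). Multiplying $f$ by $e^{i(az+b)}$ with real $a,b$, we
make it real. The type remains positive, since the original function
tends to infinity in both directions along the imaginary axis. Thus
$\log|f(iy)|\sim\sigma|y|$ with $\sigma>0$. Take $h\ne0$ of type at most
$\sigma/3$ with $|h|\le e^{-\varphi}$ on $\R$. By (F), both $h/f$ and
$h\cos(\sigma z/3)/f$ have the form
$$
\sum_\lambda\frac{b_\lambda}{z-\lambda},\qquad
\sum_\lambda|b_\lambda|e^{\varphi(\lambda)}<\infty .
$$
Such a sum is a linear combination of four sums with $b_\lambda\ge0$.
Each of these is non-real off $\R$ and bounded on $\R\setminus E$. So it
omits a ray and is of bounded type in $\Omega$ (this device is from
\cite{BS}). Therefore the quotient $\cos(\sigma z/3)$ is of bounded type
in $\Omega$, and Theorem~B(i) gives (2).

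(2)$\Rightarrow$(4). Normalize $\M_E$ so that $\M_E(z)\ge|\im z|$. Choose
$F=fh\ne0$, of some exponential type $\tau$, with $|F|\le1$ on $\R$. Fix
a small $\varepsilon>0$. Let $x\in\R$ be such that
$r=\varepsilon\varphi(x)\ge1$. Then $\varphi\ge\varphi(x)/2$ on
$[x-2r,x+2r]$. The function
$$
w(z)=\frac2{\varphi(x)}\sum_{|\lambda-x|\le2r}\log\frac{3r}{|z-\lambda|}
$$
is non-negative and superharmonic in $D=\{|z-x|<r\}$, and $w\ge1$ on
$E\cap D$. By the minimum principle, $\M_E+rw$ majorizes the harmonic
extension of $|\im z|$ from $\partial D$ to $D$. With Jensen's formula
for $F$ this gives
$$
\frac{2r}\pi\le\M_E(x)+rw(x)\le
\M_E(x)+2\varepsilon\bigl(3\tau r-\log|F(x)|\bigr).
$$
Hence, if $\varepsilon$ is small enough,
$\varphi\le C(1+\M_E-\log|F|)$ on $\R$. The right-hand side is
integrable against $dx/(1+x^2)$.
\end{proof}

\section{The Hall majorant and harmonic measure.}

By a \emph{weight on $E$} we mean a lower semicontinuous function
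$W:\R\to[1,\infty]$ which is infinite off $E$ and satisfies
$|x|^n=o(W(x))$ for every $n$. As in \cite{BS}, we require $W$ to be
finite on a set with a finite limit point. The space $C(W)$ consists of
the continuous functions $f=o(W)$, with $\|f\|=\sup|f|/W$. The
\emph{Hall majorant} $M_W(z)$ is the supremum of $|P(z)|$ over the
polynomials with $\|P\|\le1$. We use two classical results, in the form
given in \cite[\S2]{BS}.

\begin{thc}[Mergelyan \cite{Me}]
The polynomials are dense in $C(W)$ exactly when $M_W(i)=\infty$.
\end{thc}

\begin{thd}[de Branges \cite{dB}; see also \cite{SY2}]
If the polynomials are not dense in $C(W)$, there is a Krein function
$F$ such that $\sum W(\lambda)/|F'(\lambda)|<\infty$ and, for all
polynomials $P$,
$$
\frac{P(z)}{F(z)}=
\sum_\lambda\frac{P(\lambda)}{F'(\lambda)(z-\lambda)} .
$$
\end{thd}

Borichev and Sodin proved the majorization in (ii) below, and the test
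in (iii), for unions of intervals satisfying \eqref{poly}. They also
showed by examples that some restriction on $E$ is needed.

\begin{thm}\label{bern}
The following are equivalent.

{\rm(i)} $E$ satisfies {\rm(W)}.

{\rm(ii)} Whenever $W$ is a weight on $E$ and the polynomials are not
dense in $C(W)$, the function $\log M_W$ has a harmonic majorant in
$\Omega$.

{\rm(iii)} The point $\infty$ is regular for $\Omega$, and for every
weight $W$ on $E$ the density of the polynomials in $C(W)$ is equivalent
to
$$
\int_E\log M_W\,d\omega=\infty .
$$
\end{thm}

\begin{proof}
Assume (W). If the polynomials are not dense, the function $F$ of
Theorem~D has its zeros in $E$, and $\log M_W\le u_F+C$ in the notation
\eqref{u}. This proves (ii) and the convergence of the integral.

Next take $x_k\in E$ with $|x_{k+1}|\ge4|x_k|$, and put
$B_n=\prod_{k\le n}(1-z/x_k)$. Then $|B_n'(x_k)|\ge c3^k$ for $k\le n$.
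So $\lim B_n$ is a Krein function, and $S(\{x_k\})<\infty$. By
\eqref{jensen},
$$
nG(\infty,0)=\int\log\frac1{|B_n|}\,d\omega\le S(\{x_k\})+C .
$$
Thus $\infty$ is regular. Now \eqref{jensen} gives
$\log|P(i)|\le\int\log|P|\,d\omega_i$ for all polynomials. By Harnack's
inequality and Theorem~C, convergence of the integral in (iii) excludes
density. This proves (iii).

Suppose now that (W) fails. Write $S(p)$ for the value of $S$ on the
zero set of $p$. Lemma~\ref{cheb}(i) and Fatou's lemma provide
$p_k\in\K_{1+1/k}$ with $S(p_k)\to\infty$. We may assume that $p_k$
converges. The limit satisfies \eqref{Km} with $m=1$. The coefficients
there add up to $1$, so they are non-negative. The signs of $c_\lambda$
alternate on each half-line, so the limit is a polynomial of degree at
most two.

Divide $p_k$ by the corresponding factors $1-z/\lambda$, at most two in
number. By \eqref{jensen}, $S(\{\lambda\})$ is bounded for
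$\lambda\in E$. So the new polynomials satisfy
$$
p_k\to1,\qquad\sum_\lambda|\lambda^3p_k'(\lambda)|^{-1}\le2,\qquad
S(p_k)\to\infty,\qquad\deg p_k\to\infty .
$$
Passing to a subsequence, we find $1\le R_k\uparrow\infty$ such that the
zeros of $p_k$ lie in $R_k+1<|x|<R_{k+1}$, and
$$
|p_k(z)-1|\le4^{-k}\quad(|z|\le R_k),\qquad
|p_k(x)|\ge x^4\quad(|x|\ge R_{k+1}).
$$
Put $F_k=p_1\cdots p_k$ and $F=\lim F_k$. Cauchy's estimate for
$(\log p_k)''(0)$ shows that $\sum\lambda^{-2}<\infty$ over the zeros of
$F$. If $p_l(\lambda)=0$ and $k\ge l$, then
\begin{equation}\label{der}
|F_k'(\lambda)|\asymp|F'(\lambda)|\ge
c|F_{l-1}(\lambda)|\,|\lambda|^{-3}\ge c|\lambda|^{4l-7}.
\end{equation}

Let $W=1$ on $E\cap[-R_2,R_2]$, let
$W(\lambda)=1+|F'(\lambda)/\lambda|$ at the remaining zeros of $F$, and
let $W=\infty$ elsewhere. By \eqref{der} this is a weight on $E$.
Lagrange interpolation at the zeros of $F_k$, with $k$ large, gives
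$M_W(i)<\infty$. So the polynomials are not dense in $C(W)$.

Put $Q_k=F_k/p_1$, and let $\Lambda_k$ be its zero set. The polynomials
$Q_k$ and $Q_k/(z-\lambda)$, $\lambda\in\Lambda_k$, are uniformly bounded
in $C(W)$. Indeed, they are bounded on $[-R_2,R_2]$. On $\Lambda_k$ we
have $|Q_k'|\le CW$. At a zero $x$ of $p_l$ with $l>k$, they are at most
$|F_{l-1}(x)|x^{-4}\le CW(x)$ in modulus. Consequently
\begin{equation}\label{low}
\log M_W\ge\log|Q_k|+d_{\Lambda_k}-C .
\end{equation}
Let $k\to\infty$. If $\log M_W$ had a harmonic majorant in $\Omega$, so
would $d_{\cup\Lambda_k}$, contrary to $S(p_k)\to\infty$. So (ii) fails.
If $\infty$ is regular, then $\int\log|Q_k|\,d\omega=0$ by
\eqref{jensen}, and \eqref{low} gives $\int\log M_W\,d\omega=\infty$. So
(iii) fails too.
\end{proof}

\begin{rmk}
Let $\psi(x)/\log x\to\infty$, and let $x_m$ grow so fast that
$\sum\log x_m/\psi(x_m)<\infty$. By Wiener's criterion, $\infty$ is
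irregular for the complement of $\bigcup[x_m,x_m+e^{-\psi(x_m)}]$, so (W)
fails. Thus the power in \eqref{poly} cannot be replaced by any faster
rate of decay unless the position of the intervals is taken into
account. We do not classify the sets, irregular at infinity, for which
the integral test alone may still be valid.
\end{rmk}

\section{Comparison of harmonic functions in Denjoy domains.}

This section contains the proofs of Lemma~\ref{est} and
Proposition~\ref{transfer}. Both rest on the boundary Harnack principle
for symmetric functions, which goes back to Benedicks \cite{Be} and
Ancona \cite{An}. We include the short argument.

\begin{lem}\label{bhp}
Let $x\in\R$, $r>0$ and $D_t=\{|z-x|<tr\}$. Let $h$ be positive,
symmetric and harmonic in $D_4\setminus E$, and let $u\ge0$ be
subharmonic in $D_4$. Then, with an absolute constant $C$:

{\rm(a)} if $u\le h$ off $\R$, then $u\le Ch(x+ir)$ in $D_3$;

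{\rm(b)} if $u\le1$ in $D_3$ and $u=0$ on $E$, then $u\le Ch/h(x+ir)$ in
$D_1$.

\noindent
In particular, the ratio of two such functions $h$, both vanishing on
$E$, is comparable to a constant in $D_1$.
\end{lem}

\begin{proof}
(a) By Harnack's inequality, $h(z)\le Ch(x+ir)\,r/|\im z|$ in $D_{7/2}$.
By the Hardy--Littlewood inequality, $\sqrt{u(z)}$ is at most a constant
times the area mean of $\sqrt u$ over a disc centred at $z$. Take the
radius $r/2$.

(b) For $z\in D_1$, consider the square with centre $\re z$ and side
$2r$, with $E$ removed. At $z$, the harmonic measure of its horizontal
sides is at least that of its vertical sides; this is Benedicks' lemma,
in the form proved in \cite[\S3]{BS}. So $u(z)$ is at most twice the
former measure. On the horizontal sides, $h\ge ch(x+ir)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{est}]
Part (b) is Lemma~\ref{bhp}(b) with $x=0$ and $h=\M$. In (a) we may take
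a symmetric majorant $h$. Lemma~\ref{bhp}(a) gives $u\le Ch(ir)$ and
$\M\le C\M(ir)$ for $|z|<3r$. Lemma~\ref{bhp}(b), applied to
$\M/(C\M(ir))$ at the origin, then gives $h(ir)\le C\M(ir)$.

The first claim in (c) follows from Lemma~\ref{bhp}(b) with
$u(z)=\omega_z(\{|x|\ge4r\})$ and $h=\M$. Next, $G\asymp q(|x|)\M$ near
each $x\in E$. A non-negative continuous function which is harmonic off
$E$ and vanishes on $E$ is subharmonic. So the comparison passes to the
Riesz measures $\omega$ and $\mu$.

In (d), let $x$ be the centre of $I$ and $r=|I|/2$. By
Lemma~\ref{bhp}(a) and the maximum principle, near $I$ the function $G$
is at most $CG(x+ir)$ times the Green function of
$\overline\C\setminus I$ with pole at infinity. Compare the Riesz
measures. Finally, $G(x+ir)\le C\omega(I)$, because
$G(t+iy)\ge cG(x+ir)\,y/r$ for $t\in I$ and $0<y<r$.
\end{proof}

The idea of the next proof, to bound an integral against harmonic
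measure by Dirichlet integrals, comes from Beurling and Malliavin
\cite{BM} and Koosis \cite{Ko}. Their setting corresponds to $E^*=\R$.

\begin{proof}[Proof of Proposition~\ref{transfer}]
We assume $E^*\cap[-2,2]=\varnothing$ and mark the objects related to
$E^*$ with a star. By Lemma~\ref{est}(a),(b), $\M^*\le C_0\M$.

Step A. We show that $q(y)\le Cq^*(y)$ for $y\ge1$. Put
$$
K_y(z)=\frac{G(z,iy)+G(z,-iy)}{2G(iy)},\qquad K_y(0)=1 .
$$
By Lemma~\ref{bhp}, $K_y\le C\M$ for $|z|<y/4$. Harnack's inequality
extends this to the circles $|z\pm iy|=y/2$, and the maximum principle
extends it to $\R$. By uniqueness of $\M$, $K_y\to\M$ as $y\to\infty$.
The function $\M-\M^*/C_0$ is non-negative and harmonic off $E^*$, and
equals $\M$ on $E^*$. So $\int\M\,d\omega^*\le1-1/C_0$. By dominated
convergence,
$$
\frac{G^*(iy)}{G(iy)}=1-\int K_y\,d\omega^*\longrightarrow
1-\int\M\,d\omega^*>0,
$$
and the claim follows.

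Step B. By Lemma~\ref{est}(a) and Harnack's inequality,
$$
u(z)\le C\M^*(i|z|)\le C\M^*(z)\,|z|/|\im z| .
$$
So for a large constant $K$, the function $v=(u-K\M^*)^+$ vanishes in
the unit disc and outside the two sectors $|\im z|\le C|z|/K$. Also
$\Delta v\ge-2\pi K\mu^*$, since $v+K\M^*=\max(u,K\M^*)$ is subharmonic.

For $R>1$ and $|z|\ge1$, define $\chi>0$ by
$\chi^2=q^*(|z|)\min(1,R/|z|)^4$. Harnack's inequality gives
$|\nabla\chi|\le C\chi/|z|$. Poincar\'e's inequality on the arcs of
circles inside the two sectors then gives, for the norms in $L^2(\C)$,
$$
\|v\nabla\chi\|\le\frac CK\,\|\chi\nabla v\| .
$$
The function $v$ is a difference of non-negative continuous subharmonic
functions which are $O(|z|)$. So its Dirichlet integral over $|z|<r$ is
$O(r^2)$, and we may integrate by parts against $\chi^2v$:
$$
\|\chi\nabla v\|^2\le2\pi K\int\chi^2v\,d\mu^*
+2\|v\nabla\chi\|\,\|\chi\nabla v\| .
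$$
By Lemma~\ref{est}(c),
$\int\chi^2v\,d\mu^*\le C\int u\,d\omega^*<\infty$. Hence, if $K$ is
large, $\|\chi\nabla v\|$ is bounded uniformly in $R$. The argument
applies to $\M$ in place of $u$, and gives the same bound for
$w=(\M-K\M^*)^+$.

Step C. The function $w+K\M^*-\M$ is non-negative, vanishes on $E$, and
is subharmonic in $\Omega$. So it is subharmonic in $\C$, that is,
$2\pi\mu\le\Delta w+2\pi K\mu^*$. Thus
$$
2\pi\int\chi^2v\,d\mu\le-\int\nabla(\chi^2v)\cdot\nabla w
+2\pi K\int\chi^2v\,d\mu^*\le C,
$$
uniformly in $R$. Since $v=u$ on $E$, Step~A and Lemma~\ref{est}(c) give
$\int u\,d\omega<\infty$. Put $h(z)=\int u\,d\omega_z$. The function
$(u-h)^+$, extended by zero to $E$, is subharmonic and at most
$C\M(i|z|)$. By Lemma~\ref{est}(b), $u\le h+C\M$.
\end{proof}

\section{Rearrangement of zeros.}

Here we prove Proposition~\ref{entropy}. We discretize $\theta\mu$, with
a random $\theta$, to obtain a Krein function. Then we move its zeros
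inside very short intervals, without leaving the Krein class, so as to
make $|\log|g||$ as large as $\En$ on average.

We use the following observation. Let $a\ge0$ be a function on a
$\sigma$-finite measure space, and let $\mathcal A_\tau$ be events of
probability at least $c>0$. Then
\begin{equation}\label{prob}
\int a(\tau)1_{\mathcal A_\tau}\,d\tau<\infty\ \text{ almost surely}
\quad\Longrightarrow\quad\int a(\tau)\,d\tau<\infty .
\end{equation}
To see this, take the expectation over an event of probability at least
$1-c/2$ on which the first integral is bounded.

We write
$$
U(x,s)=\int\log^+\frac s{|x-y|}\,d\mu(y)=\int_0^s\mu(x,t)\,\frac{dt}t .
$$
This is the mean of $\M$ over the circle $|z-x|=s$, minus $\M(x)$. In
particular, $\mu$ has no atoms.

\medskip\noindent
\emph{Step A. A family of Krein functions.}
Let $(\theta,\alpha)$ be uniformly distributed in $(0,1)^2$. Put
$N(t)=\int_0^td\mu$, and let $Z\subset E$ be the set of jumps of
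$\lfloor\theta N+\alpha\rfloor$. For every interval $I$ we have
$|\#(Z\cap I)-\theta\mu(I)|\le1$. For fixed $I$ and $\theta$, the number
$\#(Z\cap I)$ is almost surely $\lfloor\theta\mu(I)\rfloor$ or
$\lceil\theta\mu(I)\rceil$, and its mean is $\theta\mu(I)$.

Take disjoint intervals $Q$ tending to infinity, with
$\sum|Q|\,\#(Z\cap Q)^2<\infty$. Let $X$ be obtained from $Z$ by
replacing each $Z\cap Q$ with a subset of $E\cap Q$ of the same
cardinality. Let $\xi$ satisfy $d\xi=\theta\mu-\sum_{x\in X}\delta_x$ and
coincide with the fractional part of $\theta N+\alpha$ outside
$\bigcup Q$. It is the sum of a function with values in $[0,1]$ and a
function in $L^1\cap L^2$. The formula
$$
\log|g(z)|=\theta\M(z)+
\re\int\Bigl(\frac1{t-z}-\frac t{1+t^2}\Bigr)\xi(t)\,dt
$$
defines an entire function with simple zeros at the points of $X$. It is
of bounded type in both half-planes, and $|g(iy)|\ge c/|y|$ for
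$|y|\ge1$. Put
$$
D_X(x,s)=\#(X\cap[x-s,x+s])-\theta\mu(x,s).
$$
Separating the part $|t-x|<1$ of the integral, we find
\begin{align*}
\log|g(x)|&=-\int_0^1D_X(x,s)\,\frac{ds}s+O(\log|x|),&&x\in E,\\
\log|g'(x)|&=\int_0^1(1-D_X(x,s))\,\frac{ds}s+O(\log|x|),&&x\in X.
\end{align*}
Suppose that
\begin{equation}\label{kr}
\inf_{x\in X}\int_0^1(1-D_X(x,s))\,\frac{ds}s>-\infty .
\end{equation}
Since $\mu(0,r)=O(r)$, (F) shows that $g$ becomes a Krein function after
multiplication by a suitable polynomial with zeros in $E\setminus X$. By
our hypothesis $g$ is then of bounded type in $\Omega$, and so
\begin{equation}\label{L1}
\int\Bigl|\int_0^1D_X(x,s)\,\frac{ds}s\Bigr|\,d\omega(x)<\infty .
\end{equation}
This applies in particular to $X=Z$.

\medskip\noindent
\emph{Step B. Room for additional zeros.}
Let $R\subset T$ be compact intervals with $\mu(T)>0$. Put
$\sigma=\mu|_R$, $M=\mu(R)$, and
\begin{gather*}
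k(x,y)=\log^+\frac{|T|}{|x-y|},\qquad U=\max_{x\in E\cap T}U(x,|T|),\\
H=\int\!\!\int_0^{|T|}\min(1,\sigma(x,s))\,\frac{ds}s\,d\sigma(x)\le MU .
\end{gather*}
Call a set $X\subset E\cap R$ \emph{admissible} if
$\sum_{y\in X\setminus\{x\}}k(x,y)\le\theta U$ for all $x\in X$. Subsets
of admissible sets are admissible, and so is $Z\cap R$, because
$D_Z\le1$. Let $n^*=n^*(\theta)$ be the largest cardinality of an
admissible set. The next lemma adapts Fekete's comparison of Vandermonde
determinants with Chebyshev constants.

\begin{lem}\label{room}
If $H\ge M\log(M+2)$, then $U\cdot(n^*-\#(Z\cap R))\ge H/24$ with
probability at least $1/12$.
\end{lem}

\begin{proof}
We may assume $M>0$. Varying $\alpha$, we see that
$n^*\ge\lceil\theta M\rceil$. With probability at least $1/2$, we have
$\#(Z\cap R)=\lfloor\theta M\rfloor<\lceil\theta M\rceil$. This settles
the case $H\le24U$. If $H>24U$, it is enough to show that
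$U\cdot(n^*-\theta M)\ge H/12$ on a set of $\theta$ of measure at least
$1/12$.

Identify $(R,\sigma)$ monotonically with $[0,M]$. Divide the line into
unit cells with a uniformly random shift, choose an independent uniform
point in each cell, and keep the points in $[0,M]$. We get a random set
$\Gamma\subset E\cap R$ of intensity $\sigma$, with $\#\Gamma\le M+2$.
Its pairs have intensity $\min(1,\sigma([x,y]))\,d\sigma(x)d\sigma(y)$.
Write $k\sigma(x)=\int k(x,y)\,d\sigma(y)\le U$ and
$\delta=\int(U-k\sigma)\,d\sigma\ge0$, and put
\begin{align*}
a_\Gamma&=U\#\Gamma-\frac12\sum_{x,y\in\Gamma,\ x\ne y}k(x,y)
-\frac12UM,\\
b_\Gamma&=\sum_{y\in\Gamma}(U-k\sigma(y))
+\int\max_{y\in\Gamma}k(x,y)\,d\sigma(x)+M\log(M+2).
\end{align*}
The integral of $(1-\sigma([x,y]))^+\,d\sigma(y)$ over $|y-x|\le s$ is at
least $\frac12\min(1,\sigma(x,s))$. This gives
$\mathbb Ea_\Gamma\ge\delta/2+H/4$. The probability that $\Gamma$ meets
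$[x-s,x+s]$ is at most $\min(1,\sigma(x,s))$. This gives
$\mathbb Eb_\Gamma\le\delta+2H$. So we can fix $\Gamma$ with
$a_\Gamma\ge(b_\Gamma+H)/12$.

Let $X_\theta\subset\Gamma$ attain the maximum
$$
\Phi(\theta)=\max_{X\subset\Gamma}\Bigl(\theta U\#X
-\frac12\sum_{x,y\in X,\ x\ne y}k(x,y)\Bigr).
$$
Deleting a point cannot increase this expression, so $X_\theta$ is
admissible. The function $\Phi$ is convex and piecewise linear,
$\Phi(0)=0$, and $\Phi'(\theta)=U\#X_\theta$ almost everywhere. Hence
$\beta(\theta)=U\cdot(\#X_\theta-\theta M)$ satisfies
$$
\int_0^1\beta\,d\theta=\Phi(1)-\frac12UM\ge a_\Gamma\ge
\frac{b_\Gamma+H}{12}.
$$
On the other hand, expanding $1/\prod_{y\in X_\theta}(x-y)$ in simple
fractions and using admissibility, we get
$$
\sum_{y\in X_\theta}k(x,y)\le
\theta U+\max_{y\in\Gamma}k(x,y)+\log(M+2),\qquad x\in R .
$$
Integration against $\sigma$ gives $\beta\le b_\Gamma$. The two bounds
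show that $\beta\ge H/12$ on a set of measure at least $1/12$.
\end{proof}

\noindent
\emph{Step C. Reduction to isolated clusters.}
For an integer $\nu$ put
$$
A=2^\nu,\qquad L=A^{1/10},\qquad E_\nu=\{x\in E:A\le\M(i|x|)<2A\}.
$$
Lemma~\ref{est} gives $\omega(E_\nu)\le C/A$. It also gives, for real $x$
within distance $1$ of $E_\nu$ and $s<1$,
\begin{equation}\label{mass}
\mu(0,2|x|)\le CA,\qquad\En(x)\le U(x,1)\le CA,\qquad
\mu(x,s)\le\frac{CA}{\log(1/s)} .
\end{equation}
In particular, a function which is $O(L^9)$ on each $E_\nu$ is
$\omega$-integrable. It suffices to treat large $\nu$ of a fixed parity.
The corresponding sets $E_\nu$ are at distance at least $2$ from each
other, because $\M(iy)/y$ decreases.

Let $x,x'\in E$ be within distance $1/2$ of $E_\nu$. If
$s\le e^{-L^9}/A$, $|x-x'|\le3s$ and $A^{-6}s\le s'\le s$, then
\begin{equation}\label{const}
U(x',s')=U(x,s)+O(L^2).
\end{equation}
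Indeed, by \eqref{mass}, replacing $s'$ with $s$ costs $O(L\log A)$.
Further, since $\M(x')=0$,
$$
U(x',s)=\int_{x-1}^{x+1}\log\max(s,|x'-t|)\,d\mu(t)+h(x'),
$$
where $h$ is the harmonic part of $\M$ in the unit disc about $x$, and
$|\nabla h|\le CA$ near $x$. The derivative of the right-hand side in
$x'$ is at most $\mu(x',As)/s+C/s+CA\le CL/s$ in modulus.

Consider the radii $r_i=\exp(-L^9-iL^3)$, $0\le i\le L^6$. Since
$\mu(x,r_0)\le CL$, there are two consecutive radii $r$ and
$\rho=e^{L^3}r$ such that
$$
\int_{E_\nu}\bigl(\mu(x,\rho)-\mu(x,r)\bigr)\,d\omega(x)\le CL^{-5}/A .
$$
Note that $\log(1/r)\le2L^9$. We divide $E_\nu$ into three parts.

The first consists of the points with $\mu(x,\rho)-\mu(x,r)>1/L$. It
contributes $O(L^{-4})$ to $\int\En\,d\omega$, which is summable in
$\nu$.

The second consists of the other points with $\mu(x,r)\le1$. Here
$\En(x)\le U(x,r)+2L^9$. With probability at least $1/4$, we have
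$\theta\ge1/4$ and $Z\cap[x-r,x+r]=\varnothing$. On this event
$$
-\int_0^1D_Z(x,s)\,\frac{ds}s\ge\frac14U(x,r)-2L^9 .
$$
By \eqref{L1} and \eqref{prob}, $\En$ is $\omega$-integrable on the union
of the second parts.

Any two of the remaining points are at distance at most $2r$ or more
than $\rho-r$. Choose among them a maximal family of points $x_0$ with
mutual distances greater than $2r$, and call the intervals
$Q=[x_0-3r,x_0+3r]$ \emph{clusters}. They cover the third part. We have
$1<\mu(Q)\le CL$, and the \emph{collar} $\{r<|x-x_0|\le\rho\}$ has mass
at most $1/L$. On the doubled interval $2Q$, Lemma~\ref{est}(c) gives
$\omega\asymp q_Q\mu$ with $q_Q=q(|x_0|)$. It also gives
\begin{equation}\label{harmless}
\sum_Qq_QL^9\mu(Q)<\infty,
\end{equation}
the sum being over the clusters for all $\nu$. It remains to prove that
$\sum_Qq_Q\int_Q\En\,d\mu<\infty$.

\medskip\noindent
\emph{Step D. Moving the zeros inside a cluster.}
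Fix a cluster $Q$. Put $\kappa=A^{-5}$, $p=A^3$ and $T_1=Q$. For
$1\le j\le p$, remove from the middle third of $T_j$ an open interval of
length $\kappa|T_j|$ and of mass at most $4\kappa\mu(T_j)$. Denote the
two remaining intervals by $R_j$ and $T_{j+1}$, so that
$\mu(R_j)\le\mu(T_{j+1})$. By \eqref{mass}, the \emph{discarded set}
$Q\setminus\bigcup R_j$ has mass $O(L/A^2)$.

Let $R_j^+$ be the $\kappa|T_j|/4$-neighbourhood of $R_j$. These sets lie
in $2Q$, and $\dist(R_i^+,R_j^+)\ge\kappa|T_i|/2$ for $i<j$. Hence
$\sum_j\mu(R_j^+\setminus R_j)\le2/L$.

Let $k_j,U_j,H_j,n_j^*$ be the objects of Step~B for the pair
$R_j\subset T_j$. Put $h_1=0$ and $h_i=\log(|T_{i-1}|/|T_i|)$ for $i>1$.
The numbers $U_j$ decrease. Since $\mu(x,s)\ge\mu(T_i)$ for $x\in T_i$
and $s\ge|T_i|$,
\begin{equation}\label{chain}
U_j+\sum_{i\le j}h_i\,\mu(T_i)\le U_1 .
\end{equation}
For $x\in R_j$, split the integral defining $\En(x)$ at
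$s=\kappa|T_j|/4$. The larger $s$ contribute at most
$\sum_{i\le j}h_i+CL^9$. After integration over $R_j$, the smaller $s$
contribute at most $H_j+CA\,\mu(R_j^+\setminus R_j)$. With \eqref{chain}
this gives
\begin{equation}\label{split}
\int_Q\En\,d\mu\le\sum_jH_j+U_1+CL^9\mu(Q).
\end{equation}

Put $n=\#(Z\cap Q)\le2\mu(Q)$, $z_j=\#(Z\cap R_j)$ and
$e_j=n_j^*-z_j\ge0$. Call $Q$ \emph{good} if $Z$ misses the collar and
the discarded set, and $n\le\theta\mu(Q)+1-L^{-1/2}$. This happens with
probability $1-O(L^{-1/2})$.

For good $Q$, a \emph{configuration} is a union $X_Q$ of admissible sets
$X_j\subset R_j$ such that
$$
\#X_Q=n,\qquad\#(X_Q\cap T_j)\le\#(Z\cap T_j)\quad\text{for all }j .
$$
The set $Z\cap Q$ is one of them. For a configuration, put
$$
\ell(x)=\theta U_1-\sum_{y\in X_Q\setminus\{x\}}k_1(x,y),
$$
and let $Y_Q$ be the supremum of $\int_{2Q}|\ell|\,d\mu$ over all
configurations.

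Let $x\in R_j^+$ and $y\in R_l$. Then
$k_1(x,y)=\sum_{i\le\min(j,l)}h_i+O(\log A)$, with the additional term
$k_j(x,y)$ if $l=j$. So on $R_j^+$,
\begin{equation}\label{ell}
\ell(x)=\theta U_1-\sum_{i\le j}h_i\,\#(X_Q\cap T_i\setminus\{x\})
-\sum_{y\in X_j\setminus\{x\}}k_j(x,y)+O(L^2).
\end{equation}
If $x\in X_j$, the cardinalities here are at most $\theta\mu(T_i)$, and
the last sum is at most $\theta U_j$. By \eqref{chain},
\begin{equation}\label{slack}
\ell\ge-CL^2\quad\text{on }X_Q .
\end{equation}

We claim that
\begin{align}
Y_Q&\ge U_1\dist(\theta\mu(2Q),\Z)-CL^2\mu(Q),\label{Y1}\\
Y_Q&\ge\frac14\sum_j\min(e_jU_j,\theta H_j)-U_1-CL^2\mu(Q).\label{Y2}
\end{align}
The first bound holds because, by \eqref{const},
$$
\int_{2Q}\ell\,d\mu=(\theta\mu(2Q)-n)U_1+O(L^2n).
$$

For the second, let $J\ge1$ be the least index with
$n_1^*+\dots+n_J^*\ge n$. For each $j<J$ choose $n_j\in\{z_j,n_j^*\}$
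arbitrarily. For $j\ge J$ put $n_j=\min(n_j^*,\,n-\sum_{i<j}n_i)$. Then
$\sum n_j=n$, and $\sum_{i\le j}n_i\ge\sum_{i\le j}z_i$ for every $j$. So
admissible sets of cardinalities $n_j$ form a configuration. We use two
such choices.

By \eqref{ell} and \eqref{const},
$$
\int_{R_j^+}\ell\,d\mu=b_j-n_jU_j+O\bigl(L^2(\mu(R_j^+)+n_j)\bigr),
$$
where $b_j$ depends on the configuration only through
$n_1,\dots,n_{j-1}$. Choose $n_j$, $j<J$, successively so that
$|b_j-n_jU_j|\ge e_jU_j/2$. This gives
$$
Y_Q\ge\frac12\sum_{j<J}e_jU_j-CL^2\mu(Q).
$$

Alternatively, take $n_j=n_j^*$ for all $j<J$. Then $X_Q$ misses
$T_{J+1}$, and on this interval
$$
\ell\ge\theta U_1-\sum_{i\le J}h_i\,(\theta\mu(T_i)+1)-CL^2
\ge\theta U_J-\sum_{i\le J}h_i-CL^2 .
$$
By \eqref{chain}, $\mu(T_{J+1})\sum_{i\le J}h_i\le U_1$. Moreover,
$2\mu(T_{J+1})\ge\sum_{j\ge J}\mu(R_j)$, and $H_j\le\mu(R_j)U_J$ for
$j\ge J$. Integrating over $T_{J+1}$, we obtain
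$$
Y_Q\ge\frac\theta2\sum_{j\ge J}H_j-U_1-CL^2\mu(Q).
$$
The average of the two bounds gives \eqref{Y2}.

\medskip\noindent
\emph{Step E. End of the proof.}
In every good cluster, replace $Z\cap Q$ by a configuration with
$\int_{2Q}|\ell|\,d\mu\ge Y_Q/2$. The resulting set $X$ is of the kind
considered in Step~A. Let us check \eqref{kr}.

The replacement in $Q$ affects $D_X(x,s)$ only when $x+s$ or $x-s$ lies
in $Q$, and then by at most $2\mu(Q)$. Let $x\in X\setminus Q$, or let
$x\in2Q'$ for another cluster $Q'$. Then $\dist(x,Q)\ge\rho/2$, so the
change in $D_X(x,\cdot)$ has norm at most $C\mu(Q)e^{-L^3}$ in
$L^1(ds/s)$. By \eqref{mass}, the sum of these numbers over all clusters
is finite. Since $D_Z\le1$, this gives \eqref{kr} at the points of $X$
outside the good clusters.

Now let $x\in X_Q$. By \eqref{slack} and \eqref{const}, the range
$s\le|Q|$ contributes at least $-CL^2$ to the integral in \eqref{kr}. For
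$|Q|<s<\rho/2$ we have $1-D_X(x,s)\ge L^{-1/2}$, so this range
contributes at least $L^{5/2}/2$. The remaining $s$ contribute at least
$-C$. Thus \eqref{kr} holds, and with it \eqref{L1}.

On $E\cap2Q$, for good $Q$, we have
$-\int_0^1D_X(x,s)\,ds/s=\ell(x)+O(L^9)$ outside the finite set $X_Q$.
Hence \eqref{L1} and \eqref{harmless} show that, almost surely,
$$
\sum_{Q\text{ good}}q_QY_Q<\infty .
$$
Since $\mu(2Q)>1$, the event that $Q$ is good and
$\dist(\theta\mu(2Q),\Z)\ge1/4$ has probability at least $1/5$. By
\eqref{Y1}, \eqref{harmless} and \eqref{prob},
$$
\sum_Qq_QU_1<\infty .
$$
Next, suppose that $H_j\ge\mu(R_j)\log(\mu(R_j)+2)$. By
Lemma~\ref{room}, the event that $Q$ is good, $\theta\ge1/24$ and
$e_jU_j\ge H_j/24$ has probability at least $1/30$. The other indices $j$
contribute $O(L\mu(Q))$ to $\sum_jH_j$. So \eqref{Y2} and \eqref{prob},
applied to the pairs $(Q,j)$, give
$$
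\sum_Qq_Q\sum_jH_j<\infty .
$$
By \eqref{split}, $\sum_Qq_Q\int_Q\En\,d\mu<\infty$. This proves
Proposition~\ref{entropy}. \qed

\end{document}
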